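\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mdframed}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\cF}{\mathcal F}
\renewcommand{\labelenumi}{\Alph{enumi}.}

\title{Relational Algorithms for Counting by Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a relational algorithm that counts the rows of an acyclic join according to their distances to $k$ given points. It outputs a short weighted list of rows to which the entire join can be assigned, preserving all $k$ distances up to $1+\eps$ and all weights up to $1+\delta$. The errors are relative, even for rows that form an exponentially small fraction of the join. For fixed $\eps$, the running time is polynomial in the size of the database, the dimension, $k$ and $1/\delta$. Its exponent is optimal up to a factor $O(\log^2(1/\eps))$ under the Exponential Time Hypothesis.

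Without slack in the distances, it is NP-hard to approximate the size of a cluster to any factor, already for three centers. We show that any fixed slack removes this barrier for any number of centers. This yields a relational version of Lloyd's iteration, approximate counting under arbitrarily many linear inequalities with a margin, and a constant-factor bicriteria algorithm for $k$-center with outliers.
\end{abstract}

\section{Introduction}

A relational database stores a data set as tables $T_1,\dots,T_m$, each with at most $n$ rows. The data points are the rows of the \textbf{design matrix} $J=T_1\Join\dots\Join T_m$, which has $d$ columns and $N$ rows. Here $N$ can be as large as $n^m$. The database is \textbf{acyclic} if its tables can be arranged in a \textbf{join tree}, in which the tables containing any given column form a connected subtree. A \textbf{relational algorithm} runs on acyclic databases in time polynomial in $n$, $m$ and $d$.

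Moseley, Pruhs, Samadian and Wang~\cite{MPSW} asked which standard algorithms have relational implementations. They implemented $k$-means++, but found an obstacle at a more basic step. It is NP-hard to approximate, to any factor, the number of rows closest to one of three centers, and one iteration of Lloyd's algorithm is \#P-hard. Similarly, the rows satisfying one additive inequality can be counted approximately, but two inequalities make this NP-hard~\cite{AIMPS}. The hard instance for three centers requires comparing distances that are almost equal. This suggests the following question.

\begin{mdframed}
\textbf{The Counting Question:} Suppose each distance may be off by a factor $1+\eps$. Can a relational algorithm then count, with relative error, the rows that satisfy a condition on their distances to $k$ points, when $k$ is part of the input?
\end{mdframed}

The two obvious approaches fail. Uniform sampling misses any set of rows that is exponentially small compared with $J$. A dynamic program that tracks $k$ rounded distances takes time exponential in $k$.

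\medskip\noindent\textbf{Overview of Results:}
The answer is yes, and one computation serves all such conditions. Write $a\approx_\eps b$ for $e^{-\eps}b\le a\le e^\eps b$. Throughout, $0<\eps,\delta\le 1/2$, the join is nonempty, $\norm{\cdot}$ is the Euclidean norm, and real arithmetic (including square roots and rounding) has unit cost.

\begin{definition}\label{def:hist}
An \textbf{$(\eps,\delta)$-histogram} of $J$ for a set $C\subset\mathbb R^d$ is a list of \textbf{buckets} $(y_i,\omega_i)$, with $y_i\in J$ and $\omega_i>0$, for which there is a fractional assignment $a(x,i)\ge0$, with $\sum_i a(x,i)=1$ for all $x\in J$, such that:
\begin{enumerate}
\item If $a(x,i)>0$, then $\norm{x-c}\approx_\eps\norm{y_i-c}$ for every $c\in C$.
\item $\sum_{x\in J}a(x,i)\approx_\delta\omega_i$ for every $i$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Given an acyclic database and a set $C$ of $k$ points, a randomized algorithm computes an $(\eps,\delta)$-histogram with probability at least $1-\delta$ in time
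\[
2^{\poly(1/\eps)}\cdot (k/\delta)^{O(\eps^{-2}\log^2(1/\eps))}\cdot\poly(n,m,d).
\]
It also provides, for each bucket $i$, a sampler that returns each row $x$ with probability at most $e^\delta a(x,i)/\omega_i$. The expected time of a draw obeys the same bound.
\end{theorem}

Let $D(x)$ be the vector of distances from $x$ to $C$. For any function $f\ge0$, let $f^-$ and $f^+$ be its infimum and supremum when each argument is changed by a factor in $[e^{-\eps},e^\eps]$. Definition~\ref{def:hist} immediately gives
\[
e^{-\delta}\sum_{x\in J}f^-(D(x))\;\le\;\sum_i\omega_i f(D(y_i))\;\le\;e^{\delta}\sum_{x\in J}f^+(D(x)).
\]
Thus any step of an algorithm that sums a nonnegative function of distances over the data can be done relationally, up to a small perturbation of those distances. In particular, the hard problems above become tractable.

\begin{corollary}\label{cor:apps}
For fixed $\eps$, the following can be done in time $\poly(n,m,d,k,1/\delta)$ with probability at least $1-\delta$.
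\begin{enumerate}
\item \textbf{Lloyd's iteration.} Given $k$ centers, compute the cluster sizes and centroids of a fractional clustering that sends each row only to $(1+\eps)$-approximately nearest centers. Each size is correct up to a factor $e^{\delta}$. Each centroid is correct up to $\delta$ times the mean distance of its cluster from the given center.
\item \textbf{Many inequalities.} Suppose all rows have norm at most $R$. Given unit vectors $u_1,\dots,u_k$ and reals $b_1,\dots,b_k$, let $N(t)$ count the rows with $\ip{x}{u_j}\le b_j+t$ for all $j$. Compute a number between $e^{-\delta}N(-\eps R)$ and $e^\delta N(\eps R)$.
\end{enumerate}
\end{corollary}

Counting rare rows also lets us optimize objectives that are determined by them.

\begin{theorem}\label{thm:outliers}
Given $k$ and an integer $z\ge0$ in binary, let $r^*$ be the least radius for which some $k$ balls cover all but $z$ rows of $J$. In time $\poly(n,m,d,k,1/\delta)$, with probability at least $1-\delta$, one can find $k$ balls of radius at most $21r^*$ that cover all but $(1+\delta)z$ rows.
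\end{theorem}

The hidden constants in Theorem~\ref{thm:main} are large, and we make no claim of practicality. However, the dependence of the exponent on $\eps$ is nearly tight.

\begin{theorem}\label{thm:hard}
Under the randomized Exponential Time Hypothesis, no algorithm computes an $(\eps,1/4)$-histogram in time $f(\eps)(nmdk)^{o(1/\eps^2)}$ for any function $f$, even when $J$ is a cross product.
\end{theorem}

\medskip\noindent\textbf{Overview of Techniques:}
After we fix the nearest center and the distance to it, preserving distances amounts to preserving inner products with $K$ unit vectors, which we call \textbf{tests}. For fixed precision, these inner products have only polynomially many patterns. One can therefore split the join recursively and merge partial rows with the same pattern. The difficulty is that every level of merging adds error. Paying for this with higher precision takes superpolynomial time. We overcome this with two ideas.

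\medskip\noindent\textbf{Shrinking the Set of Tests:}
We split a row into blocks of small norm and approximate them one at a time. Ignoring a test in one block does little harm, so a test needs attention only after it has accumulated error. A hitting set argument shows that about $\sqrt K$ tests need attention at any time. These tests always form one of $\poly(K)$ sets, and we recurse on all of those sets. Since $\log K$ falls geometrically, the recursion has polynomial size, and deeper stages can afford enough precision to make the errors summable.

\medskip\noindent\textbf{Leaving One Block Free:}
The recursive calls are combined by sampling, which misses rare patterns. We show that the missed rows can be moved to similar rows that were found, adding little weight to each. Demanding added weight $\delta$ at every stage would cost a factor $1/\delta$ per stage. Instead, we keep every row in which at most one block was missed. Losing a row then takes two misses, which roughly squares the added weight. Deeper stages may therefore be much less accurate in their weights.

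\medskip\noindent\textbf{Paper Organization:}
Section~\ref{sec:warm} is a warm-up and proves Theorem~\ref{thm:hard}. Section~\ref{sec:back} covers related work and building blocks. Sections~\ref{sec:alg} and~\ref{sec:analysis} describe and analyze the recursion. Section~\ref{sec:weights} proves Theorem~\ref{thm:main}, and Section~\ref{sec:apps} derives its consequences.

\section{Warm-up: Merging Rows with Similar Inner Products}\label{sec:warm}

We start with a standard fact. Its proof is the greedy argument behind weak regularity~\cite{FK}; see~\cite{AK} for sharp bounds of this kind.

\begin{lemma}\label{lem:cells}
Let $U$ be a set of at most $K$ unit vectors, and let $0<\theta\le1$. The unit ball can be partitioned into at most $\min\{(2K+1)^{4/\theta^2},(3/\theta)^K\}$ \textbf{cells}. Each cell has a vector $\xi\in\mathbb R^U$ such that $|\ip{x}{u}-\xi_u|\le\theta/2$ for all $x$ in the cell and all $u\in U$. The cells and their vectors can be listed, and a point can be located in polynomial time.
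\end{lemma}
\begin{proof}
Start with $x'=x$. While some $u$ has $|\ip{x'}{u}|>\theta/2$, take the first such $u$ and subtract $\pm(\theta/2)u$ from $x'$, with the sign of the inner product. Each step lowers $\norm{x'}^2$ by more than $\theta^2/4$. Name the cell of $x$ by its sequence of at most $4/\theta^2$ signed vectors, and put $\xi_u=\ip{x-x'}{u}$. For the second bound, cut the range $[-1,1]$ of each inner product into intervals of length at most $\theta$.
\end{proof}

For intuition, let $J$ be a cross product of $m$ tables whose rows have norm $1/\sqrt m$. Group the rows of each half of the product recursively, keeping one representative per group. Then form all products of a left group and a right group, and merge those whose normalized representatives share a cell. The group sizes are known exactly. By Cauchy--Schwarz, each of the $\log m$ levels adds error $\theta$, so we need $\theta=\eps/\log m$.

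The first bound of Lemma~\ref{lem:cells} now gives $K^{O(\log^2m/\eps^2)}$ groups, which is too many. The second gives $(3\log m/\eps)^K$, which is small when $K$ is tiny. Our algorithm reduces the general case to that one.

\subsection{Hardness of Improving the Exponent}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a graph whose vertex set $V$ is divided into $m\ge2$ classes, with edges only between classes. Under the hypothesis, one cannot decide in time $f(m)|V|^{o(m)}$ whether it has an independent set with one vertex per class~\cite{CHKX}. Use one column per vertex, and let $T_i$ list the indicator vectors $\mathbf 1_v$ of the vertices in class $i$. For every edge $vv'$, create the center $\sqrt m(\mathbf 1_v+\mathbf 1_{v'})$.

A row that selects $j$ endpoints of an edge has squared distance $3m-2j\sqrt m$ from its center. So independent sets have squared distance at least $3m-2\sqrt m$ from $C$, and all other rows have squared distance exactly $3m-4\sqrt m$. The ratio is at least $1+2/(3\sqrt m)$, which exceeds $e^{2\eps}$ for $\eps=1/(10\sqrt m)$. Hence, if an independent set exists, some $y_i$ is one.
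\end{proof}

\section{Related Work and Background}\label{sec:back}

\noindent\textbf{Related Work on Relational Clustering:}
Constant approximations for relational $k$-means were given in~\cite{Rk,MPSW}. Better factors and running times, also for $k$-median and $k$-center, appear in~\cite{AEHSY,ES24,ES26}, and outliers are studied in~\cite{SKS}. These later papers treat $m$ and $d$ as constants. Chen, Yang, Huang and Ding~\cite{CYHD} merge summaries up a tree, much as in our warm-up, and obtain coresets with additive error for data of low doubling dimension. To our knowledge, no published algorithm achieves a constant factor for $k$-center with outliers in time polynomial in $n$, $m$, $d$ and $k$.

\medskip\noindent\textbf{Related Work on Counting Under Inequalities:}
Abo Khamis et al.~\cite{AIMPS} handle one inequality without slack. Several inequalities with slack can be handled by rounding each one, as in~\cite{MSW}, at a cost exponential in their number. Bamas, Li and Rohwedder~\cite{BLR} add polynomially many packing constraints to a dynamic program. They find a single solution and violate the constraints by a superconstant factor.

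\medskip\noindent\textbf{Ideas Used from Earlier Work:}
Keeping a small sample of constraints together with the few that are violated is Clarkson's idea~\cite{Clarkson}. Moving undersampled rows to heavier neighbors in the analysis is used in~\cite{MPSW} and~\cite{CYHD}. Overlapping unions are handled as in~\cite{KLM}, and Lemma~\ref{lem:split} is a weighted form of the usual centroid decomposition. The new ingredients are Lemmas~\ref{lem:tests} and~\ref{lem:absorb}.

\medskip\noindent\textbf{Relational Algorithm Building Blocks:}
Root the join tree. By duplicating tables, which at most doubles $m$, we may assume that each node has at most two children. The rows of $J$ correspond to the \textbf{consistent} choices of one row per node, meaning that rows at adjacent nodes agree on shared columns. Let each column be owned by one node containing it. For a node set $B$ and a vector $u$, let $u_B$ be $u$ with all columns not owned by $B$ set to zero. A choice of rows on $B$ is also viewed as a vector supported on the columns owned by $B$.

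Section~\ref{sec:weights} will choose the origin, the unit of length and an integer $W$. The \textbf{load} of a choice $x$ on $B$ is $\sum_{v\in B}(\lfloor\norm{x_{\{v\}}}^2\rfloor+1)$. If the load is $w$, then
\begin{equation}\label{eq:load}
w-m\le\norm{x}^2\le w.
\end{equation}
Let $\sub(v)$ be the subtree rooted at $v$. A \textbf{fragment} is a node set $\sub(v_0)$ or $\sub(v_0)\setminus\sub(v_1)$, where $v_1$ is a proper descendant of $v_0$. It has at most two neighboring nodes, and it consists of at most two intervals of the preorder.

A \textbf{part} is specified by a fragment $B$, a row at each neighbor of $B$, and an integer $w\le W$. It is the set of choices on $B$ of load exactly $w$ that are consistent, both internally and with the neighboring rows. There are $\poly(n,m,W)$ parts.

\begin{lemma}\label{lem:split}
A part $P$ of load $w$ is a disjoint union of $\poly(n,m,W)$ \textbf{terms} $\{z\}\times P_1\times\dots\times P_p$, where $0\le p\le5$, $z$ fixes the rows at one or two nodes, and each $P_i$ is a part of load at most $w/2$. In polynomial time one can list the terms and find the term of a given element.
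\end{lemma}
\begin{proof}
For $x\in P$, the nodes $v\in B$ such that $x$ has load more than $w/2$ on $B\cap\sub(v)$ form a downward path. Let $v$ be the lowest one. Let $v'$ be the lowest common ancestor of $v$ and $v_1$, or $v'=v$ if there is no $v_1$. Removing $v$ and $v'$ splits $B$ into at most five fragments. Those below $v$ have load at most $w/2$ by the choice of $v$, and so do the others, because they avoid $\sub(v)$.

Classify $x$ by $v$, by its rows at $v$ and $v'$, and by its loads on these fragments. These data already imply that $v$ is the lowest such node, so each class is a full product.
\end{proof}

By dynamic programming over Lemma~\ref{lem:split}, we can count every part exactly and sample from it uniformly. We discard empty parts and terms.

Applying the lemma recursively to depth $j$ partitions $P$ into \textbf{depth-$j$ terms}, which the algorithm never enumerates. Each fixes some rows and is a product of at most $5^j$ parts, called its \textbf{blocks}. Each block has load at most $2^{-j}w$ and an \textbf{address} in $\{1,\dots,5\}^j$, the sequence of factor indices leading to it. We order blocks lexicographically by address. Their fragments $B_i$ are disjoint and their loads $w_i$ sum to at most $w$, so for every $u$,
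\begin{equation}\label{eq:cs}
\sum_i\sqrt{w_i}\,\norm{u_{B_i}}\le\sqrt w\,\norm{u_B}.
\end{equation}

A \textbf{group} is a nonempty subset $S$ of a part, given by a membership test, a representative element, a size estimate and a sampler. It has \textbf{accuracy} $\beta$ if the estimate is $\approx_\beta|S|$ and the sampler returns each element with probability $\approx_\beta1/|S|$.

\begin{lemma}\label{lem:ops}
Suppose the groups $S_i$ have accuracy $\beta\le1/100$.
\begin{enumerate}
\item The union of a given list of disjoint sets $\{z\}\times S_1\times\dots\times S_p$, with $p\le5$, has a size estimate and a sampler of accuracy $15\beta$. One draw uses at most five draws from the $S_i$.
\item Let $\Gamma$ be a set with a membership test, and suppose $|S_i\cap\Gamma|\ge\rho|S_i|$ for $i=1,\dots,t$. Then $\bigcup_i(S_i\cap\Gamma)$ can be made a group of accuracy $4\beta$. One draw uses $O(t^2/\rho)$ expected draws and membership tests. The setup uses $\poly(t,1/\rho,1/\beta,\log(1/\pi))$ of them and fails with probability at most $\pi$.
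\end{enumerate}
\end{lemma}
\begin{proof}
For A, multiply and add the estimates. To draw, pick a product in proportion to its estimate and sample its factors independently.

For B, let $Z$ be the sum of the estimates. Pick $i$ in proportion to its estimate and draw $x\in S_i$. Accept if $x\in\Gamma$ and $x$ is in no earlier $S_j$. One trial returns each element of the union with probability $\approx_{2\beta}1/Z$, so it succeeds with probability $\Omega(\rho/t)$. Estimate that probability within a factor $e^\beta$ using a Chernoff bound, and multiply by $Z$.
\end{proof}

\section{The Summary Algorithm}\label{sec:alg}

For a set $U$ of tests, write $\norm{x}_U=\max_{u\in U}|\ip{x}{u}|$, which is $0$ if $U$ is empty. We will cover most of each part by groups of small diameter in this seminorm. The following definition controls what is left out.

\begin{definition}
Let $P$ be a part of load $w$. A set $G\subseteq P$ \textbf{$(U,\alpha,\lambda)$-absorbs} $P$ if every $x\in P\setminus G$ can distribute one unit of mass over elements $y\in G$ with $\norm{x-y}_U\le\alpha\sqrt w$, so that each $y$ receives at most $\lambda$ in total. Such a distribution of mass is a \textbf{flow}.
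\end{definition}

Flows occur only in the analysis. The recursion has stages $s=1,2,\dots$ with parameters
\[
\eta_s=\frac{\eps}{700s^2},\qquad K_1=\frac{8k}{\delta},\qquad K_{s+1}=K_s^{2/3}.
\]
The last stage $s^*$ is the first with $K_s<\eta_s^{-\kappa}$, where $\kappa$ is a sufficiently large absolute constant. Thus $s^*=O(\log\log K_1)$. Let $\ell_s=\lceil2\log_2(1/\eta_s)\rceil$ for $s<s^*$, and let $\ell_{s^*}=\lfloor\log_2W\rfloor+1$. Put
\[
q_s=5^{\ell_s},\qquad\theta_s=\frac{\eta_s}{\ell_s+1},\qquad\alpha_s=11\sum_{s\le t<s^*}\eta_t\le19\eta_1.
\]
We drop the subscript $s$ when the stage is fixed. Before the last stage, a depth-$\ell$ term has at most $q=\eta^{-O(1)}$ blocks, each of load at most $\eta^2w$.

\subsection{Shrinking the Set of Tests}

It is essential that the family below does not depend on the part. Otherwise each stage would multiply the number of recursive calls by $\poly(n,m)$.

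\begin{lemma}\label{lem:tests}
Fix a stage $s<s^*$, a set $U$ of at most $K$ tests, and $0\le\alpha\le1$. In time $K^{O(1/\eta^2)}\poly(m,d)$ one can compute a family $\cF$ of $K^{O(1/\eta^2)}$ sets, each of at most $K^{2/3}$ tests, with the following property.

Let $P_1,\dots,P_r$ be the blocks of any depth-$\ell$ term of any part of load $w$. There is a rule that chooses $U_i\in\cF$ as a function of $e_1,\dots,e_{i-1}$ such that, whenever each $e_i$ is a difference of two elements of $P_i$ with $\norm{e_i}_{U_i}\le\alpha\sqrt{w_i}$,
\[
\norm{e_1+\dots+e_r}_U\le(\alpha+5\eta)\sqrt w.
\]
\end{lemma}
\begin{proof}
Rescale so that $w=1$. Then $\sum_iw_i\le1$ and $\norm{e_i}\le2\sqrt{w_i}\le2\eta$.

\smallskip\noindent\emph{Rounding the fragments.}
Let $\gamma=\eta^2/(16q)$. Cut the preorder of the join tree into segments, starting each segment $I$ with the next node and extending it as long as $\sum_{u\in U}\norm{u_I}^2\le\gamma$. Any two consecutive segments together exceed $\gamma$. So there are at most $2K/\gamma+1=K^{O(1)}$ segments.

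For a node set $A$, let $\bar A$ be the union of the segments contained in $A$. For a fragment $B$, the set $B\setminus\bar B$ meets at most four segments, none of them a single node. Hence $\norm{u_{B\setminus\bar B}}\le2\sqrt\gamma$ for $u\in U$. Let $\bar e_i$ be the restriction of $e_i$ to $\bar B_i$. Then
\[
\sum_i|\ip{e_i-\bar e_i}{u}|\le4\sqrt\gamma\sum_i\sqrt{w_i}\le4\sqrt{\gamma q}=\eta.
\]
It therefore suffices to ensure $\norm{\sum_i\bar e_i}_U\le\alpha+4\eta$.

\smallskip\noindent\emph{The excess of a test.}
In the recursive splitting that produced the term, let $A_i$ be the union of the fragments of all earlier siblings of $P_i$ and of its ancestors. Let $A_{r+1}$ be the set of all nodes. Each $A_i$ consists of at most $8\ell$ intervals. Also $A_i\cap B_i=\emptyset$ and $A_i\cup B_i\subseteq A_{i+1}$. Define the allowance and the excess of $u$ before block $i$ by
\[
b_i(u)=\frac\alpha2\Big(\sum_{j<i}w_j+\norm{u_{\bar A_i}}^2\Big),\qquad
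X_i(u)=\Big|\Big\langle\sum_{j<i}\bar e_j,u\Big\rangle\Big|-b_i(u).
\]
We have $X_1(u)\le0$ and $b_{r+1}(u)\le\alpha$. Moreover,
\begin{equation}\label{eq:allow}
b_{i+1}(u)-b_i(u)\ge\frac\alpha2\big(w_i+\norm{u_{\bar B_i}}^2\big)\ge\alpha\sqrt{w_i}\,\norm{u_{\bar B_i}}.
\end{equation}

We can list a set $\Xi\subset\mathbb R^U$ of size $K^{O(1/\eta^2)}$ such that every possible vector $X_i$, for every term, is within $\eta$ of some $\xi\in\Xi$ in each coordinate. Indeed, $\frac12\sum_{j<i}\bar e_j$ lies in the unit ball, so Lemma~\ref{lem:cells} with precision $\eta/2$ gives the inner products in $X_i$ within $\eta/2$. Rounding $\sum_{j<i}w_j$ to a multiple of $\eta$ costs at most another $\eta/2$. Finally, there are only $K^{O(\ell)}$ possibilities for $\bar A_i$.

\smallskip\noindent\emph{The family.}
For $\xi\in\Xi$, let $V(\xi)=\{u\in U:\xi_u>\eta\}$. Greedily choose $H\subseteq U$ that meets every $V(\xi)$ with more than $\sqrt K$ elements. Each step hits at least a $1/\sqrt K$ fraction of the remaining sets, so $|H|\le\sqrt K\ln|\Xi|+1$.

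For every $\xi$ with $|V(\xi)|\le\sqrt K$, and every union $I$ of at most two runs of consecutive segments, put into $\cF$ the set
\[
U(\xi,I)=\{u_I/\norm{u_I}\;:\;u\in H\cup V(\xi),\ u_I\ne0\}.
\]
Its size is $O(\eta^{-2}\sqrt K\log K)$, which is at most $K^{2/3}$ because $K\ge\eta^{-\kappa}$.

\smallskip\noindent\emph{The rule.}
We maintain that $X_i(u)\le0$ for $u\in H$, and $X_i(u)\le4\eta$ for all $u\in U$. At step $i$, take $\xi\in\Xi$ within $\eta$ of $X_i$. By the invariant, $V(\xi)$ misses $H$, and hence $|V(\xi)|\le\sqrt K$. So we may choose $U_i=U(\xi,\bar B_i)$.

If $u\in H\cup V(\xi)$, then $|\ip{\bar e_i}{u}|\le\alpha\sqrt{w_i}\norm{u_{\bar B_i}}$, and by~\eqref{eq:allow} its excess does not increase. Any other test has $X_i(u)\le2\eta$, and its excess increases by at most $\norm{e_i}\le2\eta$. Thus the invariant is preserved, and $\norm{\sum_i\bar e_i}_U\le\alpha+4\eta$.
\end{proof}

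\subsection{Group Construction}

\noindent\textbf{Algorithm Description:}
The procedure $\textsc{Summarize}(s,U)$ receives at most $K_s$ tests and returns a list of groups for every part.

For a part of load $w$ on a fragment $B$, define its cells by applying Lemma~\ref{lem:cells} to the points $x/\sqrt w$ and the normalized nonzero vectors $u_B$, $u\in U$. Two elements in the same cell satisfy
\begin{equation}\label{eq:cell}
|\ip{x-y}{u}|\le\theta\sqrt w\,\norm{u_B}\qquad\text{for all }u\in U.
\end{equation}
The number of cells is at most $h_s=(2K_s+1)^{4/\theta_s^2}$ for $s<s^*$, and at most $h_{s^*}=(3/\theta_{s^*})^{K_{s^*}}$ in the last stage. Let $g_s=q_sh_s$ for $s<s^*$, and $g_{s^*}=h_{s^*}$. The procedure returns at most $g_s$ groups per part. For $s<s^*$ it has four steps.

\begin{itemize}
\item \textbf{Recurse.} Compute $\cF$ from Lemma~\ref{lem:tests} with $\alpha=\alpha_{s+1}+6\eta_{s+1}$. Call $\textsc{Summarize}(s+1,U')$ for every $U'\in\cF$.

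\item \textbf{Refine.} Let $\rho=1/(8K_{s+1}g_{s+1}h_s)$. Consider each part, each of its cells $\Gamma$, and each group $S$ returned for it by any of these calls. By sampling from $S$, label the pair $(S,\Gamma)$ \emph{heavy} or \emph{light}, so that heavy pairs have $|S\cap\Gamma|\ge\rho|S|$ and light pairs have $|S\cap\Gamma|\le2\rho|S|$.

For each $\Gamma$ in some heavy pair, use Lemma~\ref{lem:ops}B to form the union of its heavy sets $S\cap\Gamma$. These unions are the \textbf{level-$0$ groups} of the part. Their elements are \textbf{good}, and the other elements of the part are \textbf{bad}.

\item \textbf{Assemble.} For $j=1,\dots,\ell$, build the \textbf{level-$j$ groups} of each part as follows. For each term $\{z\}\times P_1\times\dots\times P_p$ and each choice of level-$(j-1)$ groups $S_i\subseteq P_i$, form $\{z\}\times S_1\times\dots\times S_p$. Its representative consists of $z$ and the representatives of the $S_i$. Use Lemma~\ref{lem:ops}A to unite all products whose representatives share a cell, and keep one of those representatives.

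\item \textbf{Free one block.} For each address $\sigma$ of length $j\le\ell$, build the \textbf{$\sigma$-groups} of each part. If $j=0$, the only $\sigma$-group is the whole part. If $\sigma=(i,\sigma')$, proceed as for level $j$, but use $\sigma'$-groups in the $i$th factor of each term that has one. Return the $\sigma$-groups for all $\sigma$ of length $\ell$.
\end{itemize}

In the last stage there are no recursive calls and no level-$0$ groups. The procedure performs only the Assemble step and returns the level-$\ell$ groups.

For a fixed level or a fixed address, the groups of a part are disjoint by induction, so Lemma~\ref{lem:ops}A applies. To test membership of $x$, find its term, recursively find the group of each factor, and look up where that product was placed.

\section{Analysis of the Summary Algorithm}\label{sec:analysis}

This section proves the following theorem.

\begin{theorem}\label{thm:summary}
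Suppose all heavy and light labels are correct. For every part $P$ of load $w$, each group returned by $\textsc{Summarize}(s,U)$ has $\norm{\cdot}_U$-diameter at most $6\eta_s\sqrt w$, and the union of these groups $(U,\alpha_s,1/K_s)$-absorbs $P$.
\end{theorem}

We use downward induction on $s$. We first bound the diameters, then construct the flows, and finally bound the running time.

\subsection{Properties of the Groups}

\begin{lemma}\label{lem:diam}
The returned groups have diameter at most $6\eta\sqrt w$. For $s=s^*$, their union is $P$. For $s<s^*$, it consists of the elements that are bad in at most one block of their depth-$\ell$ term.
\end{lemma}
\begin{proof}
Let $x$ belong to a level-$j$ group with representative $y$. We claim that $|\ip{x-y}{u}|\le(j+1)\theta\sqrt w\norm{u_B}$ for $u\in U$. For $j=0$ this is~\eqref{eq:cell}. For $j>0$, induction and~\eqref{eq:cs} give the bound $j\theta\sqrt w\norm{u_B}$ between $x$ and the representative of its product. Then~\eqref{eq:cell} accounts for the passage to $y$.

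For a $\sigma$-group, the same induction gives an extra $2\sqrt{2^{-j}w}$, which bounds the Euclidean diameter of the free block. At $j=\ell$ the total is at most $3\eta\sqrt w$, so the diameter is at most $6\eta\sqrt w$.

By induction, $x$ lies in a level-$j$ group exactly when it is good in all its depth-$j$ blocks. It lies in a $\sigma$-group exactly when this holds except possibly at address $\sigma$. In the last stage there are no depth-$\ell$ blocks, since every part has load at least $1>2^{-\ell}W$.
\end{proof}

This proves Theorem~\ref{thm:summary} for $s=s^*$.

\subsection{Constructing the Flows}

Now let $s<s^*$, and assume the theorem for stage $s+1$. Write $\alpha=\alpha_{s+1}+6\eta_{s+1}$ and $\lambda=1/K_{s+1}$.

\begin{lemma}\label{lem:good}
For every part $P$ and every $U'\in\cF$, the set $G$ of good elements $(U',\alpha,2\lambda)$-absorbs $P$.
\end{lemma}
\begin{proof}
Consider the at most $g=g_{s+1}$ groups returned for $P$ by the call on $U'$, and let $G'$ be their union. The bad elements of such a group $S$ lie in light cells. Hence $|S\setminus G|\le2\rho h_s|S|=\lambda|S|/(4g)$, and
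\[
|S\setminus G|\,/\,|S\cap G|\le\lambda/(2g).
\]
Place one unit of mass on each bad element. First move the units outside $G'$ using the flow of stage $s+1$. Now all mass is in $G'$. A good element holds at most $\lambda$, and a bad one holds at most $1+\lambda\le2$.

Next, each bad element of $G'$ picks one of these groups $S$ containing it and spreads its mass evenly over $S\cap G$. A good element gains at most $g\cdot2\cdot\lambda/(2g)=\lambda$ in this step. The two moves have total $\norm{\cdot}_{U'}$-length at most $(\alpha_{s+1}+6\eta_{s+1})\sqrt w$.
\end{proof}

The same set $G$ works for every $U'\in\cF$, although the flows differ. This allows each block to choose its flow in response to the earlier blocks.

\begin{lemma}\label{lem:absorb}
The union of the returned groups $(U,\alpha_s,1/K_s)$-absorbs $P$.
\end{lemma}
\begin{proof}
Fix a depth-$\ell$ term with blocks $P_1,\dots,P_r$. All mass will move within this term. An element $x=(x_1,\dots,x_r)$ outside the returned groups has a set $I$ of at least two bad blocks.

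Construct a random element $y$ one block at a time. At step $i$, let $U_i$ be chosen by Lemma~\ref{lem:tests} from the earlier differences $e_j=x_j-y_j$. If $i\notin I$, put $y_i=x_i$. If $i\in I$, draw $y_i$ with probability $\phi_i^{U_i}(x_i,y_i)$, where $\phi_i^{U_i}$ is the flow of Lemma~\ref{lem:good} for $P_i$ and $U_i$. Send the unit mass of $x$ according to the law of $y$.

All blocks of $y$ are good, so $y$ lies in a returned group. By Lemma~\ref{lem:tests},
\[
\norm{x-y}_U\le(\alpha+5\eta_s)\sqrt w\le\alpha_s\sqrt w.
\]

Fix $y$ and $I$. The mass that reaches $y$ from elements with bad set $I$ is
\[
\sum_{(x_i)_{i\in I}}\ \prod_{i\in I}\phi_i^{U_i}(x_i,y_i),
\]
where each $x_i$ ranges over the bad elements of $P_i$. With $y$ fixed, $U_i$ depends only on the $x_j$ with $j<i$. So we can sum over the last index of $I$ first, obtaining a factor at most $2\lambda$, and continue backwards. The sum is at most $(2\lambda)^{|I|}$.

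Since $K_s\ge\eta_s^{-\kappa}$, we have $4q^2\le K_s^{1/3}$ and $2q\lambda\le1$. The total mass received by $y$ is therefore at most
\[
\sum_{j\ge2}\binom qj(2\lambda)^j\le(2q\lambda)^2=4q^2K_s^{-4/3}\le1/K_s.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:diam} and~\ref{lem:absorb} complete the proof of Theorem~\ref{thm:summary}.

\subsection{Runtime Analysis}

\begin{lemma}\label{lem:time}
For $W=O(m/\eps)$, the call $\textsc{Summarize}(1,U)$ can be implemented so that, with probability at least $1-\pi$, all labels are correct and all groups have accuracy $\delta/100$. Its expected time up to the first failure is at most the bound of Theorem~\ref{thm:main} times $\poly(\log(1/\pi))$. If there is no failure, membership tests and draws take expected time within the bound of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
For $s<s^*$, let $\Lambda_s=K_s^{O(1/\theta_s^2)}$ be an upper bound on $|\cF|$, $g_s$, $K_s$ and $15^{\ell_s+1}$. Then
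\[
\sum_{s<s^*}\log\Lambda_s\le O(\log K_1)\sum_{s\ge1}\Big(\frac23\Big)^s\frac{s^4\log^2(s/\eps)}{\eps^2}
=O\big(\eps^{-2}\log^2(1/\eps)\log K_1\big).
\]
For the last stage, put $\Lambda_{s^*}=h_{s^*}$ and $Q=\eta_{s^*}^{-\kappa}$. Then
\[
\log\Lambda_{s^*}=O(Q\log Q+Q\log\log W)=O\big(Q^2+(\log\log W)^2\big).
\]
Here $Q^2\le (s^*)^{8\kappa}+\poly(1/\eps)$ and $s^*=O(\log\log K_1)$. Therefore $\Lambda_{s^*}\le2^{\poly(1/\eps)}\poly(K_1,W)$. Set $\Lambda=\prod_s\Lambda_s$. It suffices to bound all costs by a fixed polynomial in $\Lambda$, $1/\delta$, $\log(1/\pi)$ and $\Pi=\poly(n,m,d,W)$.

Let $\tau_s$ bound the expected cost of one draw or membership test at stage $s$. In the last stage, $\tau_{s^*}\le\Lambda_{s^*}^{O(1)}\Pi$. At an earlier stage, the operation follows the stored products down to at most $q_s$ blocks. A free block is sampled directly. Any other block involves at most $|\cF|g_{s+1}$ groups of the next stage, through Lemma~\ref{lem:ops}B. Hence
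\[
\tau_s\le(\Lambda_s\Lambda_{s+1})^{O(1)}(\tau_{s+1}+\Pi),
\]
and so $\tau_s\le\Lambda^{O(1)}\Pi$.

Sizes and samplers in the last stage are exact. Each earlier stage multiplies the accuracy parameter by at most $15^{\ell_s+1}$, so it suffices to start from $\beta=\delta/(100\Lambda)$. A label is found by estimating the probability of $\Gamma$ under the sampler of $S$ within $\rho/4$, and comparing the estimate with $3\rho/2$. There are at most $s^*\Lambda$ calls, each with $\Lambda^{O(1)}\Pi$ products, labels and estimates. Chernoff and union bounds finish the proof.
\end{proof}

\section{Weighting the Rows}\label{sec:weights}

We now prove Theorem~\ref{thm:main}. Write $\eta=\eta_1=\eps/700$ and $W=\lceil3m/\eta\rceil$.

For a row $x\notin C$, let $o$ be its nearest center, with ties broken by index. Let $\Delta$ be the power of two with
\[
m/\eta\le\norm{x-o}^2/\Delta<2m/\eta.
\]
With origin $o$ and unit of length $\sqrt\Delta$, the row $x$ has a load $w\in[m/\eta,W]$. The part on the whole tree with this origin, unit and load is the \textbf{home} of $x$. The value $\norm{x-o}^2$ is within a factor $m$ of its largest contribution from one node, and there are at most $mn$ possible contributions. So for each $o$ we can list $O(mn\log(2m))$ candidates for $\Delta$.

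\medskip\noindent\textbf{Algorithm for Computing the Histogram:}
\begin{itemize}
\item For each $o\in C$ and each candidate $\Delta$, run $\textsc{Summarize}(1,U)$ with this origin and unit, where $U=\{(c-o)/\norm{c-o}:c\in C\setminus\{o\}\}$.
\item For each part on the whole tree with load $w\in[m/\eta,W]$, put $R=\sqrt{w\Delta}$. Keep its groups whose representatives are at distance at least $R/2$ from $C$, in the original units. Also keep a singleton group for each center that is a row of $J$.
\item Let $S_1,\dots,S_t$ be the kept groups, and let $\nu(x)$ be the number of them containing $x$. For each $i$, output the representative $y_i$ of $S_i$ and an estimate $\omega_i\approx_{\delta/2}M_i$, where $M_i=\sum_{x\in S_i}1/\nu(x)$.
\item The sampler of bucket $i$ draws $x$ from $S_i$ and accepts it with probability $1/\nu(x)$, repeating until it accepts.
\end{itemize}

Since $1/t\le1/\nu(x)\le1$ on $S_i$, polynomially many draws suffice to estimate $M_i$. We choose the failure probabilities of all estimates to sum to at most $\delta/2$, and abort if the running time exceeds $2/\delta$ times its expected bound. Lemma~\ref{lem:time} then gives the claimed time and success probability. It remains to check the output.

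\begin{lemma}\label{lem:dist}
Let $x,y$ lie in one of these parts, with $\norm{x-y}_U\le25\eta R$ and $\dist(y,C)\ge R/2$. Then $\norm{x-c}\approx_{\eps/2}\norm{y-c}$ for every $c\in C$.
\end{lemma}
\begin{proof}
By~\eqref{eq:load}, both $\norm{x-o}^2$ and $\norm{y-o}^2$ lie in $[(1-\eta)R^2,R^2]$. Expand the squared distances around $o$, and use $\norm{c-o}\le R+\norm{y-c}$ and $R\le2\norm{y-c}$. This gives
\[
\big|\norm{x-c}^2-\norm{y-c}^2\big|\le\eta R^2+50\eta R\norm{c-o}\le304\eta\norm{y-c}^2\le\tfrac\eps2\norm{y-c}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=\bigcup_iS_i$. For $x\in G$, put $a(x,i)=1/\nu(x)$ if $x\in S_i$, and $a(x,i)=0$ otherwise. By Theorem~\ref{thm:summary} and Lemma~\ref{lem:dist}, this preserves distances within a factor $e^{\eps/2}$.

Now let $x\notin G$, and consider its home. There $\dist(x,C)\ge\sqrt{1-\eta}\,R$. Suppose a group of the home contains $x$ or receives flow from $x$. Its representative $y$ satisfies $\norm{x-y}_U\le(19+6)\eta R$. Lemma~\ref{lem:dist}, with the roles exchanged, gives $\dist(y,C)\ge e^{-\eps/2}\sqrt{1-\eta}\,R\ge R/2$. So that group was kept.

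It follows that $x$ lies in no group of its home, and that the flow sends it to a random $x'\in G$. Define $a(x,i)=\mathbb E[a(x',i)]$. Lemma~\ref{lem:dist} applies both between $x$ and $x'$ and between $x'$ and $y_i$. This proves property A.

Fix $x'\in G$ and $o\in C$. If the load of $x'$ lies in $[m/\eta,W]$, then $\norm{x'-o}^2/\Delta$ lies in $[m/(2\eta),4m/\eta]$. This holds for at most four values of $\Delta$. Thus $x'$ receives flow in at most $4k$ parts, and its total receipt is at most $4k/K_1=\delta/2$. Consequently
\[
M_i\le\sum_xa(x,i)\le(1+\delta/2)M_i,
\]
which proves property B. Finally, the sampler returns $x\in S_i$ with probability at most $e^{\delta/50}a(x,i)/M_i\le e^\delta a(x,i)/\omega_i$.
\end{proof}

\section{Applications of the Histogram}\label{sec:apps}

\subsection{Lloyd's Iteration and Many Inequalities}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
For A, send all the mass of bucket $i$ to the center $c$ nearest to $y_i$. For every row in the bucket, $c$ is an $e^{2\eps}$-approximately nearest center. Summing the $\omega_i$ gives the cluster sizes within $e^\delta$.

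The sampler of the bucket is within total variation distance $2\delta$ of the normalized weights $a(\cdot,i)$. All rows of the bucket have distance $\approx_\eps\norm{y_i-c}$ from $c$. By Chebyshev's inequality, $\poly(t/\delta)$ draws give the centroids of all $t$ buckets within $O(\delta)\norm{y_i-c}$, with probability at least $1-\delta$. Averaging these with the weights $\omega_i$ gives each cluster centroid within $O(\delta)$ times the mean distance to $c$. Rescale $\eps$ and $\delta$.

For B, compute an $(\eps/3,\delta)$-histogram for the $2k$ points $\pm Ru_j$. We have $4R\ip{x}{u_j}=\norm{x+Ru_j}^2-\norm{x-Ru_j}^2$, and the two squares sum to at most $4R^2$. So $a(x,i)>0$ implies $|\ip{x-y_i}{u_j}|\le(e^{2\eps/3}-1)R\le\eps R$. Output the total weight of the $y_i$ that satisfy all $k$ inequalities.
\end{proof}

\subsection{Clustering with Outliers}

Fix $\eps=1/100$ and an optimal set of $k$ balls of radius $r^*$. Call the rows they cover \emph{inliers}, and the others \emph{outliers}. We first find a polynomial number of centers by repeatedly sampling far rows, as Ding, Yu and Wang~\cite{DYW} do for explicit inputs. The histogram makes this possible however rare the far rows are.

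\begin{lemma}\label{lem:bicrit}
In time $\poly(n,m,d,k,1/\delta)$ one can find $C\subseteq J$ such that, with probability at least $1-\delta$, at most $\delta z$ inliers are farther than $2e^{2\eps}r^*$ from $C$.
\end{lemma}
\begin{proof}
Let $T=\lceil32(k+\ln(2/\delta))/\delta\rceil$ and $\delta'=\delta/(10T)$. Start with any one row, and perform $T$ rounds. In each round, compute an $(\eps,\delta')$-histogram for $C$ and sort its buckets by decreasing $\dist(y_i,C)$. For each integer power $L$ of $e^{\delta'}$ between $1/2$ and the total weight, pick a bucket in proportion to its share of the first $L$ units of weight. Draw a row from it and add that row to $C$. The size of $C$ stays polynomial, since $\log N\le m\log n$.

Suppose that more than $\delta z$ inliers are too far at the start of a round. They are assigned entirely to buckets with $\dist(y_i,C)>2e^\eps r^*$. Let $M\ge1$ be the mass assigned to these buckets. Outliers contribute at most $M/(1+\delta)$ of it. Take the largest $L$ not exceeding the weight of these buckets, so that $L\ge e^{-2\delta'}M$. The row drawn for this $L$ is an outlier with probability at most $e^{3\delta'}/(1+\delta)\le1-\delta/4$.

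Otherwise it is an inlier at distance more than $2r^*$ from $C$. It then lies in an optimal ball that contained no point of $C$ at the start of the round. This can happen in at most $k$ rounds. By a Chernoff bound, the supposition persists through all $T$ rounds with probability at most $\delta/2$. The histograms fail with total probability at most $\delta/10$.
\end{proof}

We also use the greedy algorithm of Charikar, Khuller, Mount and Narasimhan~\cite{CKMN}. Given points and a radius $\rho$, it finds $k$ balls of radius $3\rho$ that cover at least as many points as any $k$ balls of radius $\rho$ centered at input points. It only compares the numbers of uncovered points in balls, so it applies equally to weighted points.

\begin{proof}[Proof of Theorem~\ref{thm:outliers}]
Compute $C$ from Lemma~\ref{lem:bicrit}, and an $(\eps,\delta)$-histogram for $C$. Try every threshold $\zeta$ among $0$ and the values $\dist(y_i,C)$, and every radius $\rho$ among $0$ and the pairwise distances in $C$. Drop the buckets with $\dist(y_i,C)>\zeta$, move the weight of each other bucket to its nearest point of $C$, and run the greedy algorithm.

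Call $(\zeta,\rho)$ valid if the dropped and uncovered buckets weigh at most $e^\delta(1+\delta)z$ in total. For a valid pair, enlarging the greedy balls to radius $3\rho+e^\eps\zeta$ covers every row that has a share in a covered bucket. At most $e^{2\delta}(1+\delta)z$ rows remain. Return the valid solution of least radius.

To bound this radius, take the largest candidate $\zeta\le2e^{3\eps}r^*$, and put $\tau=2e^{4\eps}r^*$. All rows of a dropped bucket are farther than $2e^{2\eps}r^*$ from $C$. If a remaining bucket is moved to a point farther than $r^*+\tau$ from all optimal centers, then all its rows are outliers. By Lemma~\ref{lem:bicrit}, these two kinds of buckets together have mass at most $(1+\delta)z$.

All other buckets are covered by $k$ balls of radius $2(r^*+\tau)$ centered in $C$. So the largest candidate $\rho\le2(r^*+\tau)$ gives a valid pair. Its radius is at most $6r^*+7\tau\le21r^*$. Rescaling $\delta$ completes the proof.
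\end{proof}

\end{document}
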